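\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\maxclass}{MaxClass}
\newcommand{\Perm}{\mathfrak{S}^{(m)}_{n}}
\newcommand{\Max}{\mathcal{M}ax^{(m)}_{n}}

\title{The metasylvester lattice by block insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pons showed that the maximal elements of the metasylvester classes, which encode decreasing $(m+1)$-ary trees, form a sublattice of the weak order on $m$-permutations. We prove this theorem by one short induction, in which the join is built by inserting all copies of the smallest letter as a single block. The proof uses only the definition of the order. It needs no characterization of inversion sets and no transitive closure, and it does not assume that the weak order is a lattice. The same induction gives the lattice property of the $s$-weak order and the realization by chains of permutations.
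\end{abstract}

\maketitle

\section{Introduction}

The Tamari lattice sits inside the weak order on permutations, and its elements are the maxima of the sylvester classes \cite{BW,HNT}. Novelli and Thibon \cite{NT} extended this picture to the $m$-Tamari lattices of Bergeron and Pr\'eville-Ratelle \cite{BPR}, with $m$-permutations in place of permutations. They also defined a finer relation, the \emph{metasylvester} congruence, whose classes are indexed by decreasing $(m+1)$-ary trees. The main theorem of Pons \cite{Pons} states that the maxima of these classes form a sublattice of the $m$-permutations, called the \emph{metasylvester lattice}.

The extended abstract \cite{Pons} only indicates the proof, and several complete proofs of the lattice property have appeared since, in more general settings. Ceballos and Pons \cite[Theorem 1.21]{CP} obtain it for the $s$-weak order. They characterize the sets of tree-inversions, rebuild a tree from such a set, and show that the transitive closure of a union of such sets is again one. Philippe and Pilaud \cite[Proposition 38]{PP} insert the nodes one by one and decompose each insertion into a sequence of interval doublings. The property also follows from the theory of framing lattices \cite{vBC}, through the flow polytope model of \cite{GMPTY}. These works establish further properties, such as congruence uniformity, which we do not address. The sublattice property can be checked with the transitive closure formula for joins of permutations, as is done for the Tamari lattice in \cite{PonsHDR}. That route takes as input the case $m=1$ of the theorem, strengthened by an explicit formula.

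In this paper, we prove the lattice and sublattice properties together, without any of these tools. We delete the smallest value, take the join of what remains, and put the deleted letters back in one block, as far to the left as possible. Building by insertion is not a new idea. For $m=1$ our construction is, up to symmetry, Markowsky's algorithm for joins of permutations \cite{Mar} (see \cite{Lim} for finite Coxeter groups), and the recursion on trees is the one used in \cite{PP}. Our point is that one block insertion produces a word which visibly belongs to the metasylvester poset, and which lies below \emph{every} common upper bound by a comparison of two letters.

Section~\ref{sec:lattice} contains the definitions and the whole proof of the lattice theorem. In Section~\ref{sec:classes}, we reprove the description of the class maxima due to Novelli and Thibon, so that nothing is taken for granted, and we deduce the join-quotient property. Section~\ref{sec:other} recovers the realizations by trees and by chains, and the link with the $m$-Tamari lattice.

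\textbf{Notation:} the $i$-th occurrence of the value $a$ in a word is written $a_i$, and the occurrences are regarded as distinct \emph{letters}. A prefix of a word is identified with its set of letters.

\section{The metasylvester lattice}
\label{sec:lattice}

\subsection{The order on $m$-permutations}

\begin{definition}
For $m\geq 1$, let $\Perm$ be the set of rearrangements of $1^m2^m\cdots n^m$, called \emph{$m$-permutations}. A \emph{co-inversion} of $\sigma\in\Perm$ is a pair $(a_i,b_j)$ such that $a<b$ and $b_j$ precedes $a_i$ in $\sigma$. The \emph{weak order} is defined by $\sigma\leq\mu$ if $\coinv(\sigma)\subseteq\coinv(\mu)$, where $\coinv$ denotes the set of co-inversions.
\end{definition}

For instance, $1212\leq 2112$, since the first word has the single co-inversion $(1_2,2_1)$ and the second has $(1_1,2_1)$ and $(1_2,2_1)$. We use one property of this order.

\begin{lemma}
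\label{lem:between}
If $\sigma\leq\rho\leq\tau$ and a letter $x$ precedes a letter $y$ in $\rho$, then $x$ precedes $y$ in $\sigma$ or in $\tau$.
\end{lemma}

\begin{proof}
If $x$ has the larger value, the pair is a co-inversion of $\rho$, hence of $\tau$. If $x$ has the smaller value, the pair is not a co-inversion of $\rho$, hence not of $\sigma$. Letters of equal value have the same order in all words.
\end{proof}

\subsection{The lattice theorem}

The metasylvester congruence is generated by the rules
\begin{align}
ac\cdots a&\equiv ca\cdots a &&(a<c),\label{eq:rule1}\\
b\cdots ac\cdots b&\equiv b\cdots ca\cdots b &&(a<b<c).\label{eq:rule2}
\end{align}
An $m$-permutation is called \emph{Stirling}, after \cite{GS}, if it has no subword $a\cdots b\cdots a$ with $a<b$. The maxima of the metasylvester classes are exactly the Stirling words (\cite[Proposition 3.10]{NT}, reproved in Proposition~\ref{prop:max}). The \emph{metasylvester poset} is therefore the set $\Max$ of Stirling words of $\Perm$, with the weak order.

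For $\sigma\in\Perm$, let $\sigma'$ be $\sigma$ with its $1$'s deleted, viewed as an $m$-permutation of the values $2,\dots,n$. Let $L(\sigma)$ be the set of letters that precede the first $1$ in $\sigma$. It is a prefix of $\sigma'$.

The word $\sigma$ is Stirling if and only if $\sigma'$ is Stirling and the $1$'s are consecutive. In that case, the co-inversions of $\sigma$ involving the value $1$ are the pairs $(1_i,x)$ with $1\leq i\leq m$ and $x\in L(\sigma)$. Hence, for $\sigma\in\Max$ and any $\tau\in\Perm$,
\begin{equation}
\label{eq:order}
\sigma\leq\tau\quad\Longleftrightarrow\quad \sigma'\leq\tau'\ \text{ and }\ L(\sigma)\subseteq L(\tau).
\end{equation}

\begin{theorem}[Pons \cite{Pons}]
\label{thm:main}
Any two words $\sigma,\mu\in\Max$ have a least upper bound and a greatest lower bound in $\Perm$, and both belong to $\Max$. Thus the metasylvester poset is a lattice, and it is a sublattice of the weak order on $m$-permutations.
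\end{theorem}

\begin{proof}
We construct the least upper bound by induction on $n$, the case $n=1$ being trivial. Let $\rho$ be the least upper bound of $\sigma'$ and $\mu'$, which is Stirling. Write $\rho=uv$, where $u$ is the shortest prefix containing $L(\sigma)\cup L(\mu)$, and set
\[
\nu=u\,1^m\,v.
\]
Then $\nu$ is Stirling, and $\sigma,\mu\leq\nu$ by \eqref{eq:order}.

Let $\tau\in\Perm$ be any upper bound of $\sigma$ and $\mu$. By \eqref{eq:order}, we have $\rho\leq\tau'$ and $L(\sigma)\cup L(\mu)\subseteq L(\tau)$, and to get $\nu\leq\tau$ it suffices to show that each letter $x$ of $u$ lies in $L(\tau)$. As $u$ is shortest, $x$ equals or precedes in $\rho$ some $y\in L(\sigma)\cup L(\mu)$, say $y\in L(\sigma)$. Since $\sigma'\leq\rho\leq\tau'$, Lemma~\ref{lem:between} shows that $x$ equals or precedes $y$ in $\sigma'$ or in $\tau'$. Now $L(\sigma)$ and $L(\tau)$ are prefixes of these two words, and both contain $y$. So $x\in L(\sigma)\cup L(\tau)=L(\tau)$.

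Finally, reading words backwards is an involution of $\Perm$ which reverses the order and preserves $\Max$. It turns least upper bounds into greatest lower bounds.
\end{proof}

For instance, take $\sigma=211233$ and $\mu=113223$. The join of $\sigma'=2233$ and $\mu'=3223$ is $\rho=3223$. We have $L(\sigma)=\{2_1\}$ and $L(\mu)=\emptyset$, so $u=32$ and $\sigma\vee\mu=32\,11\,23$.

For $m=1$ every word is Stirling, so we have also shown that the weak order on permutations is a lattice. Renaming $a_i$ as $(a-1)m+i$ identifies $\Perm$ with the permutations of size $nm$ lying below the image of $n^m\cdots 1^m$. Thus $\Perm$ is a lattice as well.

\section{Metasylvester classes and the quotient property}
\label{sec:classes}

\subsection{Maximal elements}

Call \emph{move} an application of \eqref{eq:rule1} or \eqref{eq:rule2} from left to right. A move replaces two adjacent letters $xy$ by $yx$. If $a$ and $c$ are the values of $x$ and $y$, it is allowed exactly when there is a value $b$ with $a\leq b<c$ such that $b_1$ equals or precedes $x$, and $b_m$ follows $y$.

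\begin{proposition}
\label{prop:max}
The metasylvester class of $\sigma\in\Perm$ contains a unique Stirling word, denoted $\maxclass(\sigma)$. This word is the maximum of the class, and it is the least Stirling word above $\sigma$.
\end{proposition}

\begin{proof}
We first show that congruent words have the same Stirling upper bounds. A move adds the single co-inversion $(x,y)$, so we must check that $y$ precedes $x$ in any Stirling word $\tau$ lying above the word before the move. The co-inversion $(b_m,y)$ persists in $\tau$, and $y$ cannot lie between two $b$'s there, so $y$ precedes $b_1$ in $\tau$. Moreover $b_1$ equals or precedes $x$ in $\tau$: either $a=b$, or $(x,b_1)$ is a co-inversion, which persists. So $y$ precedes $x$ in $\tau$.

A word which is not Stirling has, for some $b$, a letter of value greater than $b$ between $b_1$ and $b_m$. The first such letter and its left neighbour allow a move. Since moves add co-inversions, repeating them takes $\sigma$ to a Stirling word $\hat\sigma$. By the first paragraph, the Stirling upper bounds of any $\rho\equiv\sigma$ are those of $\hat\sigma$, and the least of them is $\hat\sigma$. In particular $\rho\leq\hat\sigma$, with equality if $\rho$ is Stirling.
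\end{proof}

\subsection{Compatibility with joins}

The join-quotient property of \cite{Pons} is now formal.

\begin{corollary}
For all $\sigma,\mu\in\Perm$,
\[
\maxclass(\sigma\vee\mu)=\maxclass(\sigma)\vee\maxclass(\mu).
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:max} and Theorem~\ref{thm:main}, each side is the least Stirling word above both $\sigma$ and $\mu$.
\end{proof}

\section{Trees, chains and $m$-Tamari}
\label{sec:other}

\subsection{Decreasing trees}

We allow arbitrary arities, as in \cite{CP}. Fix non-negative integers $s(1),\dots,s(n)$. An \emph{$s$-decreasing tree} is a planar tree whose internal nodes are labelled bijectively by $1,\dots,n$, decreasingly from the root, and whose node $c$ has $s(c)+1$ children. Traverse such a tree $T$ from left to right, writing $c$ between any two consecutive subtrees of the node $c$. This gives a word $w(T)$. For $a<c$, let $\#_T(c,a)$ be the number of $c$'s written before the traversal enters the node $a$. The \emph{$s$-weak order} compares these numbers componentwise.

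\begin{proposition}[\cite{Pons,CP}]
The $s$-weak order is a lattice. For $s=(m,\dots,m)$ with $m\geq1$, the map $w$ is an isomorphism from it onto $\Max$.
\end{proposition}

\begin{proof}
The pair $(a_i,c_j)$ is a co-inversion of $w(T)$ exactly when $j\leq\#_T(c,a)$. So $w$ preserves the order, and it also reflects the order when $s$ has no zero entry.

Let $T'$ be obtained by replacing the node $1$ with a leaf. Exactly one letter is written between two consecutive leaves, so the leaves of $T'$ correspond to the prefixes of $w(T')$. Hence $T$ amounts to $T'$ together with an arbitrary prefix $L(T)$ of $w(T')$, and $w(T)$ is obtained by inserting $1^{s(1)}$ after this prefix. For $s=(m,\dots,m)$ this is the recursion that generates $\Max$, which proves the second claim.

For any $s$, we have $T\leq R$ if and only if $T'\leq R'$ and $L(T)\subseteq L(R)$. Given $T$ and $R$, define $Z$ inductively by taking $Z'=T'\vee R'$, and taking for $L(Z)$ the shortest prefix of $w(Z')$ containing $L(T)\cup L(R)$. Then $T,R\leq Z$. If $T,R\leq U$, then $w(T'),w(R')\leq w(Z')\leq w(U')$. Lemma~\ref{lem:between} holds for any fixed multiplicities, and gives $L(Z)\subseteq L(U)$ exactly as in Theorem~\ref{thm:main}. So $Z=T\vee R$. As in \cite{CP}, meets come from reflecting the trees, which replaces $\#_T(c,a)$ by $s(c)-\#_T(c,a)$.
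\end{proof}

\subsection{Realization by chains}

\begin{definition}[\cite{Pons}]
A \emph{metasylvester $m$-chain} is a sequence $\sigma^{(m)}\leq\dots\leq\sigma^{(1)}$ of permutations of size $n$ such that $(\sigma^{(j)})^{-1}\sigma^{(i)}$ avoids $231$ whenever $i<j$. Chains are ordered componentwise.
\end{definition}

The pattern condition forbids three values that appear in the order $abc$ in $\sigma^{(j)}$ and in the order $bca$ in $\sigma^{(i)}$. Since $\sigma^{(j)}\leq\sigma^{(i)}$, the value $a$ would be the smallest of the three.

\begin{theorem}[\cite{Pons}]
For $\sigma\in\Max$, let $\sigma^{(i)}$ be the subword of the $i$-th occurrences. Then $\sigma\mapsto(\sigma^{(m)},\dots,\sigma^{(1)})$ is an order isomorphism onto the metasylvester $m$-chains.
\end{theorem}

\begin{proof}
For $a<b$, the letter $b_i$ precedes all of the $a$'s in $\sigma$ or none of them. So $(a_k,b_i)\in\coinv(\sigma)$ if and only if $(a,b)\in\coinv(\sigma^{(i)})$. Hence the map is an order embedding, and $\sigma^{(j)}\leq\sigma^{(i)}$ for $i<j$. A forbidden triple would place $b_ic_i$ before the $a$'s and $b_jc_j$ after them. Then $\sigma$ would contain $bcbc$ and would not be Stirling.

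We prove surjectivity by induction on $n$. Take a chain $(\sigma^{(m)},\dots,\sigma^{(1)})$ and delete $1$ from each term. The resulting chain is the image of a Stirling word $\rho$. Let $P$ be the set of letters $c_i$ such that $c$ precedes $1$ in $\sigma^{(i)}$. Note that $c_j\in P$ implies $c_i\in P$ for $i\leq j$. It suffices to show that $P$ is a prefix of $\rho$, since inserting $1^m$ after it then gives a preimage. Suppose that $b_j\notin P$ precedes $c_i\in P$ in $\rho$. Then $b\neq c$.
\begin{itemize}
\item If $b<c$, all the $b$'s precede $c_i$, so $\sigma^{(i)}$ contains $bc1$. Thus $b_i\in P$, which forces $i<j$. Then $b_j$ precedes $c_j$, and $\sigma^{(j)}$ contains $1bc$.
\item If $b>c$, the letter $b_j$ precedes all the $c$'s, so $\sigma^{(j)}$ contains $1bc$. Thus $c_j\notin P$, which forces $i<j$. Then $b_i$ precedes $c_i$, and $\sigma^{(i)}$ contains $bc1$.
\end{itemize}
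Both cases give a forbidden triple.
\end{proof}

\subsection{The $m$-Tamari lattice}

Here, and only here, we rely on outside results. The sylvester congruence, generated by $ac\cdots b\equiv ca\cdots b$ for $a\leq b<c$, is a lattice congruence of $\Perm$. The maxima of its classes are the words with no subword $a\cdots c\cdots b$ such that $a\leq b<c$. They form a sublattice $S$ of $\Perm$, and the quotient lattice is dual to the $m$-Tamari lattice. See \cite{BW,HNT,Rea} for permutations and \cite{NT} for the passage to $m$-permutations. We can then conclude as in \cite{Pons}.

\begin{corollary}
The metasylvester lattice has both a sublattice and a quotient isomorphic to the $m$-Tamari lattice.
\end{corollary}

\begin{proof}
Taking $a=b$ shows that $S\subseteq\Max$. By Theorem~\ref{thm:main}, $S$ is a sublattice of $\Max$, and the sylvester quotient map restricts to a lattice morphism on $\Max$. This morphism is onto, as it is bijective on $S$. Since $\Max$ is self-dual, we may pass to the duals.
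\end{proof}

\begin{thebibliography}{99}

\bibitem{vBC} M. von Bell and C. Ceballos, \emph{Framing lattices and flow polytopes}, arXiv:2512.20575.

\bibitem{BPR} F. Bergeron and L.-F. Pr\'eville-Ratelle, \emph{Higher trivariate diagonal harmonics via generalized Tamari posets}, J. Comb. 3 (2012), 317--341.

\bibitem{BW} A. Bj\"orner and M. L. Wachs, \emph{Shellable nonpure complexes and posets II}, Trans. Amer. Math. Soc. 349 (1997), 3945--3975.

\bibitem{CP} C. Ceballos and V. Pons, \emph{The $s$-weak order and $s$-permutahedra I: combinatorics and lattice structure}, arXiv:2212.11556.

\bibitem{GS} I. Gessel and R. P. Stanley, \emph{Stirling polynomials}, J. Combin. Theory Ser. A 24 (1978), 24--33.

\bibitem{GMPTY} R. S. Gonz\'alez D'Le\'on, A. H. Morales, E. Philippe, D. Tamayo Jim\'enez and M. Yip, \emph{Realizing the $s$-permutahedron via flow polytopes}, arXiv:2307.03474.

\bibitem{HNT} F. Hivert, J.-C. Novelli and J.-Y. Thibon, \emph{The algebra of binary search trees}, Theoret. Comput. Sci. 339 (2005), 129--165.

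\bibitem{Lim} M. Y. Lim, \emph{On inversion sets of joins in weak Bruhat order}, arXiv:2609.25395.

\bibitem{Mar} G. Markowsky, \emph{Permutation lattices revisited}, Math. Social Sci. 27 (1994), 59--72.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon, \emph{Hopf algebras of $m$-permutations, $(m+1)$-ary trees, and $m$-parking functions}, Adv. in Appl. Math. 117 (2020); arXiv:1403.5962.

\bibitem{PP} E. Philippe and V. Pilaud, \emph{Geometric realizations of the $s$-weak order and its lattice quotients}, arXiv:2405.02092.

\bibitem{Pons} V. Pons, \emph{A lattice on decreasing trees: the metasylvester lattice}, Proceedings of FPSAC 2015, Discrete Math. Theor. Comput. Sci. Proc.

\bibitem{PonsHDR} V. Pons, \emph{Combinatorics of the permutahedra, associahedra, and friends}, arXiv:2310.12687.

\bibitem{Rea} N. Reading, \emph{Cambrian lattices}, Adv. Math. 205 (2006), 313--353.

\end{thebibliography}

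\end{document}
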